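\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary proof of the Dru\c{t}u--Sapir theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using one finite ring and one eigenvector, we prove from scratch that the
group $\la a,t\mid t^2at^{-2}=a^2\ra$ is residually finite and non-linear.
\end{abstract}

\section{Residual finiteness and non-linearity}

A group is {\em residually finite} if each of its non-trivial elements
survives in a finite quotient. It is {\em linear} if it embeds into
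$\GL_d(K)$ for some $d$ and some field $K$. Throughout this note,
$$G=\la a,t\mid t^2at^{-2}=a^2\ra,\qquad b=tat\iv\in G.$$

In \cite{DS}, Dru\c{t}u and Sapir showed that $G$ has the first property but
not the second. They write $G$ as an ascending HNN extension of a free group
and quote two results. Residual finiteness comes from the theorem of Borisov
and Sapir \cite{BS}, which rests on periodic points of polynomial maps over
finite fields. Non-linearity comes from a theorem of Wehrfritz
\cite[Corollary 2.4]{W}, which uses Mal'cev's theorem on solvable linear
groups and the adjoint action on a Lie algebra (see also
\cite[Theorem 3.1]{L}). An alternative for this step, based on the nilpotency
of contraction groups, is sketched in \cite{DS}.

The closest later work is that of Mathieu \cite[Introduction and \S 4]{M2}.
Working with a decomposition of $G$ as an amalgamated product, he identifies
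$G$ with a group of polynomial automorphisms of the plane, and he observes
that reduction modulo odd primes then gives residual finiteness. He also
proves that $G$ is not linear over any commutative ring.

The proof below works directly from the defining relation. It needs no normal
form theorem for HNN extensions or amalgams, no faithful model of $G$, no
logarithms or Lie algebras, and no structure theory of linear groups.

Our first lemma serves both halves of the theorem. Its proof adapts the
leading monomial argument of Magnus \cite{Mag} for free groups, in its
familiar version with variables of square zero. The point here is that in this
version squaring a generator just rescales a variable, so $t$ can act as an
automorphism of a finite ring.

\begin{lemma}\label{finite}
For every non-empty reduced group word $w$ in two letters, the element
$w(a,b)$ survives in a finite quotient of $G$. In particular, $a$ and $b$
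freely generate a free subgroup of $G$.
\end{lemma}

\begin{proof}
Write $w(a,b)$ as $a^{n_1}b^{n_2}a^{n_3}\cdots$ or
$b^{n_1}a^{n_2}b^{n_3}\cdots$, with $\ell\ge1$ non-zero exponents, and fix an
odd prime $p$ dividing none of them. Let $R$ be the quotient of the free
associative algebra $\F_p\la x,y\ra$ by the ideal generated by $x^2$, $y^2$
and all monomials of degree $\ell+1$. The alternating monomials
$1,x,y,xy,yx,\dots$ of degree at most $\ell$ form a basis of $R$, so $R$ is
finite. In $R$ we have $(1+x)^n=1+nx$ and $(1+y)^n=1+ny$ for all $n\in\Z$.

Let $a$ act on $R$ as left multiplication by $1+x$, and let $t$ act as the ring
automorphism
$$x\mapsto y,\qquad y\mapsto 2x$$
(it is invertible because $p$ is odd). Then $tat\iv$ is left multiplication by
$1+y$, and $t^2at^{-2}$ is left multiplication by $1+2x=(1+x)^2$. So we have
defined an action of $G$ on the finite set $R$. The element $w(a,b)$ sends $1$
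to
$$(1+n_1x)(1+n_2y)(1+n_3x)\cdots$$
or to the same product with $x$ and $y$ interchanged. The part of degree $\ell$
of this product is $n_1\cdots n_\ell$ times an alternating monomial, which is
not zero. Hence $w(a,b)$ moves $1$.
\end{proof}

The second lemma takes the place of Wehrfritz's theorem. Passing to a unipotent
power is a standard first step (see \cite{W} and \cite[\S 3.1]{M1}), and the
idea that the conjugating matrix then forces a triangular form also underlies
the proofs in \cite{W,DS}. We get that form by looking at a single eigenvector,
as one does with a highest weight vector.

\begin{lemma}\label{solvable}
Let $K$ be a field, and let $A,T\in\GL_d(K)$ satisfy $T^2AT^{-2}=A^2$. Then
$\la A^N,T\ra$ is solvable for some $N\ge1$.
\end{lemma}

\begin{proof}
Since $A$ is conjugate to $A^2$, its finite set of eigenvalues in
$\overline K$ is closed under squaring, so they are all roots of unity. Thus
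$U=A^N-1$ is nilpotent for some $N\ge1$. In characteristic $p>0$ this gives
$A^{Np^d}=1+U^{p^d}=1$, and the exponent $Np^d$ proves the lemma. In
characteristic $0$ the field generated by the entries of $A$ and $T$ embeds
into $\C$, so we may take $K=\C$. We have
\begin{equation}\label{rel}
T^2UT^{-2}=(1+U)^2-1=(2+U)U.
\end{equation}

Let $\lambda$ be an eigenvalue of $T$ of largest modulus, let $v\ne0$ satisfy
$Tv=\lambda v$, and let $k\ge0$ be the largest integer with $U^kv\ne0$. Since
$U$ kills $U^kv$, equation (\ref{rel}) gives
$$T^2U^kv=(2+U)^kU^kT^2v=2^k\lambda^2\,U^kv.$$
No eigenvalue of $T^2$ has modulus greater than $|\lambda|^2>0$. So $k=0$, that
is, $Uv=0$.

Thus the line $\C v$ is invariant under $T$ and $U$. On $\C^d/\C v$ they again
induce an invertible and a nilpotent operator satisfying (\ref{rel}). By
induction on $d$, there is a basis in which $T$ and $U$ are both upper
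triangular. Hence $\la A^N,T\ra=\la 1+U,T\ra$ is solvable.
\end{proof}

\begin{theorem}[Dru\c{t}u and Sapir, \cite{DS}]\label{main}
The group $G=\la a,t\mid t^2at^{-2}=a^2\ra$ is residually finite, and it does
not embed into $\GL_d(K)$ for any $d$ and any field $K$.
\end{theorem}

\begin{proof}
Let $1\ne g\in G$. If the exponent sum of $t$ in $g$ is not zero, then $g$
survives in a finite cyclic quotient with $a\mapsto0$, $t\mapsto1$. Otherwise
$g$ is a product of elements $t^ia^{\pm1}t^{-i}$, and after conjugating $g$ by
a power of $t$ we may assume that every $i$ is non-negative. For $j\ge0$ we have
$$t^{2j}at^{-2j}=a^{2^j},\qquad t^{2j+1}at^{-2j-1}=b^{2^j}.$$
So $g$ is represented by a reduced word in $a,b$, which is non-empty as
$g\ne1$. By Lemma \ref{finite}, $g$ survives in a finite quotient.

If $G$ were linear, then by Lemma \ref{solvable} some subgroup $\la a^N,t\ra$,
$N\ge1$, would be solvable. But this subgroup contains $a^N$ and
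$ta^Nt\iv=b^N$, which generate a free group of rank $2$ by Lemma \ref{finite}.
\end{proof}

\section{Representations over commutative rings}

Nothing in this section is needed for Theorem \ref{main}. Since Lemma
\ref{solvable} applies to all representations, faithful or not, it also yields
Mathieu's extension of the theorem.

\begin{cor}[Mathieu, \cite{M2}]
The group $G$ does not embed into $\GL_d(S)$ for any $d$ and any commutative
ring $S$.
\end{cor}

\begin{proof}
Suppose that $G\le\GL_d(S)$. We may assume that $S$ is generated by the entries
of $a^{\pm1}$ and $t^{\pm1}$, so that it is Noetherian. Its nilradical $I$ is
then nilpotent, and is the intersection of finitely many prime ideals
$P_1,\dots,P_r$. Apply Lemma \ref{solvable} over the field of fractions of each
$S/P_i$, and let $N$ be the product of the $r$ exponents obtained. The image of
$H=\la a^N,t\ra$ in $\GL_d(S/I)\le\prod_i\GL_d(S/P_i)$ is solvable. The kernel
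lies in the group $1+M_d(I)$, which is solvable because the derived subgroup of
$1+M_d(I^j)$ is contained in $1+M_d(I^{2j})$. So $H$ is solvable, although it
contains the free group $\la a^N,b^N\ra$ of rank $2$.
\end{proof}

The next example shows that the passage to a power of $A$ cannot be avoided.

\begin{example}
Over every field, the group $\la A,T\ra$ in Lemma \ref{solvable} can be
non-solvable.
\end{example}

Take the permutation matrices of $A=(1\,2\,5)$ and $T=(1\,3\,2\,4)$. Then
$T^2=(1\,2)(3\,4)$, so $T^2AT^{-2}=(2\,1\,5)=A^2$. The group $\la A,T\ra$ is
transitive on five points and has elements of orders $3$ and $4$. Its order is
therefore divisible by $60$, so it contains the alternating group of degree $5$.

\end{document}
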